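\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\om}{\omega}
\title{A quasi-polynomial $\chi$-bound for net-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The net is a triangle with a pendant edge at each of its vertices. Chudnovsky, Cook, Davies and Oum asked whether net-free graphs are Pollyanna, that is, whether every $\chi$-bounded class of net-free graphs is polynomially $\chi$-bounded. We prove that every such class is quasi-polynomially $\chi$-bounded. More precisely, a net-free graph with clique number $\om$ whose $K_5$-free induced subgraphs are $m$-colorable has chromatic number at most $(m\om)^{12\log_2\om}$. The dependence on $m$ is optimal up to the constant in the exponent. We also obtain polynomial bounds when a threshold graph is excluded in addition to the net. The polynomial question for all net-free graphs remains open.
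\end{abstract}

\section{Introduction}\label{sec:introduction}
Graphs are finite, simple and have at least one vertex, and logarithms are taken to base two. For a vertex $v$ of a graph $G$, we denote its set of neighbors by $N(v)$ and put $N[v]=N(v)\cup\{v\}$. For $X\subseteq V(G)$, we write $\chi(X)$ and $\om(X)$ for the chromatic number and the clique number of the subgraph $G[X]$ induced by $X$; both are zero if $X=\varnothing$. Let $X$ and $Y$ be disjoint sets of vertices. They are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We say that $X$ \emph{covers} $Y$ if each vertex of $Y$ has a neighbor in $X$.

A graph \emph{contains} $H$ if one of its induced subgraphs is isomorphic to $H$, and is \emph{$H$-free} otherwise. A \emph{private neighbor} of a vertex $x$ of a triangle $xyz$ is a vertex adjacent to $x$ and to neither $y$ nor $z$. The \emph{net} is obtained from a triangle by attaching one pendant edge to each vertex, and the \emph{bull} is obtained from the net by deleting a vertex of degree one. Thus a graph contains a net exactly when the three vertices of some triangle have pairwise nonadjacent private neighbors.

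A class $\mathcal F$ is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(H)\le f(\om(H))$ whenever $H$ is an induced subgraph of a member of $\mathcal F$. It is \emph{polynomially $\chi$-bounded} if a polynomial $f$ will do. For an integer $k\ge1$, put
\[
 \chi^{(k)}(G)=\max\{\chi(X):X\subseteq V(G),\ \om(X)\le k\}.
\]
A class that is closed under taking induced subgraphs is \emph{$k$-good} if $\chi^{(k)}$ is bounded on it.

Carbonero, Hompe, Moore and Spirkl~\cite{CHMS} constructed a $2$-good class that is not $\chi$-bounded. Bria\'nski, Davies and Walczak~\cite{BDW} and Gir\~ao et al.~\cite{GIP} did the same for every $k$. It was also shown in~\cite{BDW} that the optimal function $f$ of a $\chi$-bounded class can grow arbitrarily fast.

These results led Chudnovsky, Cook, Davies and Oum~\cite{CCDO} to call a class $\mathcal C$ \emph{Pollyanna} if its intersection with each $\chi$-bounded class is polynomially $\chi$-bounded. If the same holds for its intersection with each $k$-good class, then $\mathcal C$ is \emph{$k$-strongly Pollyanna}. This property implies that $\mathcal C$ is Pollyanna, and it becomes weaker as $k$ increases.

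Thomass\'e, Trotignon and Vu\v{s}kovi\'c~\cite{TTV} bounded the chromatic number of a bull-free graph by a function of $\om$ and $\chi^{(2)}$. Chudnovsky, Cook, Davies and Oum~\cite{CCDO} proved that bull-free graphs are $2$-strongly Pollyanna, and Hajebi~\cite{Hajebi} gave a short proof with the bound $\om^{O(\log\chi^{(2)})}$. In the other direction, excluding the graph obtained from $K_5$ by attaching one pendant edge to each vertex does not give a Pollyanna class~\cite{CCDO}.

The net lies between these two graphs, and it is asked in~\cite[Section~10]{CCDO} whether net-free graphs are Pollyanna. Besides the bull-free graphs, they include all comparability graphs and their complements. The proofs for bulls rest on decomposition theorems for bull-free graphs. We are not aware of an earlier bound of any size on the chromatic number of a net-free graph in terms of $\om$ and $\chi^{(k)}$, for any fixed $k$. Our main result is the following.

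\begin{theorem}\label{thm:main}
Every net-free graph $G$ with $\om(G)=\om$ and $\chi^{(4)}(G)=m$ satisfies
\[
 \chi(G)\le(m\om)^{12\log\om}.
\]
\end{theorem}

Hence every $4$-good class of net-free graphs is $\chi$-bounded, and every $\chi$-bounded class of net-free graphs satisfies $\chi\le\om^{12\log\om+O(1)}$. This falls short of the polynomial bound asked for in~\cite{CCDO}. The factor $m^{O(\log\om)}$ is unavoidable, and it is polynomial in $\om$ for fixed $m$. The factor $\om^{12\log\om}$ is the one that we have not been able to reduce to a polynomial.

We do obtain polynomial bounds when certain further graphs are excluded. A vertex is \emph{dominating} if it is adjacent to all other vertices. A \emph{threshold graph} is built from $K_1$ by repeatedly adding a dominating or an isolated vertex. The \emph{bowtie} is the union of two triangles with one common vertex, and $P_t$ is the path on $t$ vertices.

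\begin{theorem}\label{thm:poly}
Let $H$ be obtained from an induced subgraph of the bull, the bowtie or $P_5$ by repeatedly adding a dominating or an isolated vertex. Then the class of $(\mathrm{net},H)$-free graphs is $4$-strongly Pollyanna. In particular, this holds for every threshold graph $H$.
\end{theorem}

Both theorems rely on Theorem~\ref{thm:local}, which says that the chromatic number of a net-free graph exceeds the largest chromatic number of a neighborhood by a factor that is at most polynomial in $m$ and $\om$. Its proof uses distance levels and assigns each vertex to its first neighbor in an ordered cover, as in the work of Scott and Seymour~\cite{SS16}. Private neighbors of a minimal cover are also a familiar tool; see Chudnovsky, Scott and Seymour~\cite{CSS19}. The labels in our proof imitate the height function in Mirsky's theorem~\cite{Mirsky}.

Theorem~\ref{thm:large} then bounds the chromatic number of all neighborhoods, after a set with clique number at most $2\om/3$ has been deleted. So we can reduce the clique number by a constant factor at a polynomial cost. Scott, Seymour and Spirkl~\cite{SSS} obtained their bound $\om^{\log\om}$ for $P_5$-free graphs from a recursion of this kind; that bound was later made polynomial by Nguyen~\cite{Nguyen}.

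We prove Theorem~\ref{thm:local} in Section~\ref{sec:local}, and Theorems~\ref{thm:large} and~\ref{thm:main} in Section~\ref{sec:large}. Section~\ref{sec:pollyanna} contains the consequences for $\chi$-bounded classes and the proof of Theorem~\ref{thm:poly}. Section~\ref{sec:examples} gives examples that limit possible improvements.

\section{Coloring from neighborhoods}\label{sec:local}

Throughout this section, $G$ is a net-free graph, and
\[
 \om=\om(G),\qquad m=\chi^{(4)}(G),\qquad \lambda=\max_{v\in V(G)}\chi(N[v]).
\]
All three numbers are at least one.

\begin{theorem}\label{thm:local}
We have $\chi(G)\le32m^4\om^3\lambda$.
\end{theorem}

We begin with the form in which the absence of a net will most often be used.

\begin{lemma}\label{lem:inherit}
Let $xyz$ be a triangle of $G$, and let $x'$ and $y'$ be nonadjacent private neighbors of $x$ and $y$, respectively. If $S\subseteq N(z)$ is anticomplete to $\{x,x',y'\}$, then $y$ is adjacent to every vertex of $S$.
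\end{lemma}

\begin{proof}
We have $y\notin S$, since $y$ is adjacent to $x$. A vertex of $S$ nonadjacent to $y$ would be a private neighbor of $z$ adjacent to neither $x'$ nor $y'$, giving a net.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:stable}
Let $I$ be a stable set that covers a set $Y$. Suppose that each vertex of $I$ has a neighbor that lies outside $Y$ and has no neighbor in $Y$. Then $\chi(Y)\le4m^2\om^2\lambda$.
\end{lemma}

\begin{proof}
We may assume that no proper subset of $I$ covers $Y$. Write $I=\{u_1,\ldots,u_n\}$. For each $i$, let $g_i$ be a neighbor of $u_i$ as in the hypothesis, and choose $p_i\in Y$ whose only neighbor in $I$ is $u_i$. Put $P=\{p_1,\ldots,p_n\}$. A triangle $p_ip_jp_k$ would form a net with $u_i,u_j,u_k$. Thus $G[P]$ is triangle-free, and we fix a proper coloring of it with at most $m$ colors.

For $y\in Y\setminus P$, define
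\[
 a(y)=\min\{i:yu_i\in E(G)\},\qquad
 b(y)=\min\{i:yp_i\in E(G)\},\qquad
 t(y)=\min\{a(y),b(y)\},
\]
where $b(y)=\infty$ if $y$ has no neighbor in $P$. Let
\[
 N_1(y)=\{s\in N(y)\cap(Y\setminus P):t(s)>t(y)\},\qquad
 N_2(y)=\{s\in N_1(y):a(s)>a(y)\}.
\]
Note that $N_1(y)$ is anticomplete to $\{u_i,p_i\}$ for every $i\le t(y)$, and to $\{g_i\}$ for every $i$.

For each $v\in I\cup P$, fix a proper coloring of $G[N(v)]$ with colors $1,\ldots,\lambda$. The \emph{label} of $y\in Y\setminus P$ records the following data:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item which of $a(y)<b(y)$, $a(y)=b(y)$ and $a(y)>b(y)$ holds, and in the last case also the color of $p_{b(y)}$ in the coloring of $G[P]$;
\item the color of $y$ in $G[N(u_{a(y)})]$ if $a(y)\le b(y)$, and its color in $G[N(p_{b(y)})]$ otherwise;
\item the numbers $\om(N_1(y))$ and $\om(N_2(y))$, both of which lie in $\{0,\ldots,\om-1\}$.
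\end{enumerate}
There are at most $(m+2)\lambda\om^2\le3m\lambda\om^2$ labels. By (i) and (ii), adjacent vertices with the same label have different values of $t$. We prove that adjacent vertices $y,z$ with the same label satisfy
\begin{equation}\label{eq:back}
 yu_{a(z)}\in E(G)\quad\Longrightarrow\quad a(y)<a(z)=b(y).
\end{equation}

\medskip\noindent\emph{Case 1: $a(y)\le b(y)$ and $a(z)\le b(z)$.}
Put $j=a(z)=t(z)$, and assume that $y$ is adjacent to $u_j$. Then $a(y)\le j$, and since $t(y)\ne t(z)$ we have $t(y)=a(y)<j$. Suppose that $b(y)\ne j$. Let $S$ be a largest clique in $N_1(z)$, possibly empty, and consider the triangle $u_jyz$.

If $b(y)<j$, then $g_j$ and $p_{b(y)}$ are nonadjacent private neighbors of $u_j$ and $y$. If $b(y)>j$, then $a(y)<b(y)$, so $b(z)>a(z)=j$ by (i). In this case neither $y$ nor $z$ is adjacent to $p_j$, and hence $p_j$ and $u_{a(y)}$ are nonadjacent private neighbors of $u_j$ and $y$. In both cases $S$ is anticomplete to $u_j$ and the two private neighbors. By Lemma~\ref{lem:inherit}, $S\cup\{z\}$ is a clique in $N_1(y)$. This contradicts $\om(N_1(y))=\om(N_1(z))$, and so \eqref{eq:back} holds.

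\medskip\noindent\emph{Case 2: $a(y)>b(y)$ and $a(z)>b(z)$.}
We show that $y$ is nonadjacent to $u_{a(z)}$ and that $z$ is nonadjacent to $u_{a(y)}$. This statement is symmetric in $y$ and $z$, so we may assume that $i=b(y)$ is smaller than $j=b(z)$. Then $p_i$ is nonadjacent to $z$. It is also nonadjacent to $p_j$, since these two vertices have the same color by (i).

First let $a(y)>j$. Suppose that $y$ is adjacent to $p_j$. In the triangle $p_jyz$, the vertices $u_j$ and $p_i$ are nonadjacent private neighbors of $p_j$ and $y$. The set $N_1(z)$ is anticomplete to $\{p_j,u_j,p_i\}$. By Lemma~\ref{lem:inherit}, adding $z$ to a largest clique in $N_1(z)$ gives a clique in $N_1(y)$, contrary to (iii). Hence $y$ is nonadjacent to $p_j$. If some $u_k$ were adjacent to both $y$ and $z$, then $k\ge a(y)>j>i$, and the triangle $u_kyz$ would form a net with $g_k,p_i,p_j$. So $y$ and $z$ have no common neighbor in $I$, and the statement follows.

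Now let $a(y)\le j$, and put $k=a(z)$. Then $i<a(y)\le j<k$, so $z$ is nonadjacent to $u_{a(y)}$. Suppose that $y$ is adjacent to $u_k$. In the triangle $u_kyz$, the vertices $g_k$ and $p_i$ are nonadjacent private neighbors of $u_k$ and $y$. The set $N_2(z)$ is anticomplete to $\{u_k,g_k,p_i\}$. Since $t(z)>t(y)$ and $a(z)>a(y)$, Lemma~\ref{lem:inherit} shows that adding $z$ to a largest clique in $N_2(z)$ gives a clique in $N_2(y)$. This again contradicts (iii), and completes the proof of \eqref{eq:back}.

\medskip
Suppose that a clique $K$ of five vertices has a common label. By \eqref{eq:back}, the function $a$ is injective on $K$. Define a graph $F$ on $K$ by joining $y$ and $z$ when $a(y)<a(z)=b(y)$. Each vertex has at most one $F$-neighbor with a larger value of $a$, so $F$ is a forest. It therefore has a stable set $\{y_1,y_2,y_3\}$. By \eqref{eq:back}, each $u_{a(y_r)}$ is a private neighbor of $y_r$ in the triangle $y_1y_2y_3$ of $G$. As $I$ is stable, this gives a net.

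Consequently the vertices with any one label induce a graph with clique number at most four, which is $m$-colorable. Including $P$, we obtain $\chi(Y)\le m+3m^2\lambda\om^2\le4m^2\om^2\lambda$.
\end{proof}

With one more level available, the cover need not be stable.

\begin{lemma}\label{lem:levels}
Let $Y,A,B,C$ be pairwise disjoint sets such that $A$ covers $Y$, $B$ covers $A$, and $C$ covers $B$. Suppose that $Y$ is anticomplete to $B\cup C$ and that $A$ is anticomplete to $C$. Then $\chi(Y)\le8m^4\om^2\lambda$.
\end{lemma}

\begin{proof}
We may assume that no proper subset of $A$ covers $Y$. For $u\in A$, choose $p(u)\in Y$ whose only neighbor in $A$ is $u$. Let $I\subseteq A$ be maximal such that $G[I]$ is triangle-free and no two adjacent vertices of $I$ have a common neighbor in $B$. Let $Y_0$ consist of the vertices of $Y$ with no neighbor in $I$. Then $Y_0$ is disjoint from $p(I)$, and we claim that $p(I)$ covers $Y_0$.

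Suppose that $y\in Y_0$ has no neighbor in $p(I)$, and let $u\in A\setminus I$ be a neighbor of $y$. Assume first that $u$ has a neighbor $v\in I$ such that $u$ and $v$ have a common neighbor $g\in B$. Choose a neighbor $g'\in C$ of $g$. Then the triangle $uvg$ forms a net with $y,p(v),g'$. Hence there is no such $v$, and the maximality of $I$ gives a triangle $uvw$ with $v,w\in I$. A neighbor $g\in B$ of $w$ is adjacent to neither $u$ nor $v$. Now the triangle $uvw$ forms a net with $y,p(v),g$. This proves the claim.

Partition $I$ into at most $m$ stable sets. For each such set $J$, Lemma~\ref{lem:stable} applies to the set of vertices of $Y$ with a neighbor in $J$, because $B$ covers $J$ and is anticomplete to $Y$. Thus $\chi(Y\setminus Y_0)\le m\cdot4m^2\om^2\lambda$.

For each $J$, the graph $G[p(J)]$ is triangle-free, since a triangle in it would form a net with three vertices of $J$. So $p(I)$ is a union of at most $m^2$ stable sets. For each such set $J'$, Lemma~\ref{lem:stable} applies to the set of vertices of $Y_0$ with a neighbor in $J'$, because $I$ covers $J'$ and is anticomplete to $Y_0$. By the claim, $\chi(Y_0)\le m^2\cdot4m^2\om^2\lambda$. Adding the two bounds proves the lemma.
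\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $G$ is connected. Let $L_0$ be a maximal clique, and let $L_i$ be the set of vertices at distance $i$ from $L_0$. Levels with indices of the same parity can share their colors, so it suffices to prove that $\chi(L_i)\le16m^4\om^3\lambda$ for all $i$. We have $\chi(L_0)\le\om$ and $\chi(L_1)\le\om\lambda$. For $i\ge3$, apply Lemma~\ref{lem:levels} to $L_i,L_{i-1},L_{i-2},L_{i-3}$.

It remains to treat $L_2$. For distinct $g,g'\in L_0$, let $A_{g,g'}$ be the set of vertices of $L_1$ adjacent to $g$ and not to $g'$. Let $Y_{g,g'}$ be the set of vertices of $L_2$ with a neighbor in $A_{g,g'}$. Lemma~\ref{lem:levels}, applied to $Y_{g,g'},A_{g,g'},\{g\},\{g'\}$, gives $\chi(Y_{g,g'})\le8m^4\om^2\lambda$.

Fix $r\in L_0$. Every vertex of $L_1$ has both a neighbor and a nonneighbor in $L_0$, since $L_0$ is maximal. It therefore belongs to $A_{r,g}$ or $A_{g,r}$ for some $g\in L_0\setminus\{r\}$. Hence $L_2$ is a union of fewer than $2\om$ of the sets $Y_{g,g'}$, and the required bound follows.
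\end{proof}

\section{Neighborhoods of large chromatic number}\label{sec:large}

In this section, $G$ is a net-free graph with clique number $\om\ge5$, and
\[
 \tau=\chi^{(\lfloor2\om/3\rfloor)}(G).
\]
Thus $\tau\ge1$, and any set with chromatic number greater than $\tau$ includes a clique of more than $2\om/3$ vertices.

\begin{theorem}\label{thm:large}
The set $U=\{v\in V(G):\chi(N[v])>\om^4\tau/4\}$ satisfies $\om(U)\le2\om/3$.
\end{theorem}

We first consider a single triangle.

\begin{lemma}\label{lem:private}
Every triangle of $G$ has a vertex whose set of private neighbors has chromatic number at most $(\om+1)\tau$.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be the sets of private neighbors of the three vertices, and suppose that each has chromatic number greater than $(\om+1)\tau$. For $x\in X$, the sets $Y\setminus N(x)$ and $Z\setminus N(x)$ are complete to each other, because $G$ is net-free. One of them therefore has clique number at most $\om/2$, and so has chromatic number at most $\tau$.

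Since $\chi(X)>2\tau$, we may assume, after exchanging $Y$ and $Z$ if necessary, that
\[
 X'=\{x\in X:\chi(Y\setminus N(x))\le\tau\}
\]
has chromatic number greater than $\tau$. Choose a clique $K\subseteq X'$ with $|K|>2\om/3$. The vertices of $Y$ adjacent to all of $K$ form a set with clique number less than $\om/3$. Every other vertex of $Y$ lies in $Y\setminus N(x)$ for some $x\in K$. Hence $\chi(Y)\le(|K|+1)\tau\le(\om+1)\tau$, a contradiction.
\end{proof}

We also need a special case of the lemma of Sauer~\cite{Sauer} and Shelah~\cite{Shelah}. If a family of subsets of an $n$-element set has more than $1+n+\binom n2$ members, then there is a three-element set $T$ such that every subset of $T$ is the intersection of $T$ with a member of the family.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that $K\subseteq U$ is a clique with $|K|>2\om/3$. For each triangle in $K$, choose one set of private neighbors as in Lemma~\ref{lem:private}, and let $D$ be the union of the chosen sets. Then $\chi(D)\le\binom\om3(\om+1)\tau\le\om^4\tau/6$. Put $R=V(G)\setminus(K\cup D)$, and call $N(x)\cap K$ the \emph{trace} of a vertex $x\in R$. In each triangle of $K$, some vertex has no private neighbor in $R$. Equivalently,
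\begin{equation}\label{eq:traces}
 \text{there are no traces $S_1,S_2,S_3$ and vertices $v_1,v_2,v_3\in K$ with $v_i\in S_j\iff i=j$.}
\end{equation}
By the Sauer--Shelah lemma, there are at most $1+\om+\binom\om2$ distinct traces.

Let $R'$ be the set of vertices of $R$ whose traces have more than $\om/3$ elements. For each such trace $S$, the vertices with trace $S$ form a set that is complete to the clique $S$. This set has clique number less than $2\om/3$, and hence chromatic number at most $\tau$. As $\om\ge5$, it follows that
\[
 \chi(K\cup D\cup R')
 \le\om+\frac{\om^4\tau}{6}+\left(1+\om+\binom\om2\right)\tau
 \le\left(\frac{\om^4}{6}+\om^2\right)\tau
 \le\frac{\om^4\tau}{4}.
\]
Since $K\subseteq U$, every vertex of $K$ has a neighbor in $R\setminus R'$. So $K$ is a union of traces, each with at most $\om/3$ elements. Take a minimal family of such traces with union $K$. It has at least three members, because $|K|>2\om/3$, and each member has an element that lies in no other member. This contradicts \eqref{eq:traces}.
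\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\om$. If $\om=1$, both sides equal one. If $2\le\om\le4$, then $\chi(G)=m$ and the bound holds. Let $\om\ge5$, so that $m\ge4$, and define $\tau$ and $U$ as above. Theorem~\ref{thm:large} gives $\chi(U)\le\tau$. Every closed neighborhood in $G-U$ has chromatic number at most $\om^4\tau/4$. By Theorem~\ref{thm:local}, applied to $G-U$,
\[
 \chi(G)\le\tau+32m^4\om^3\cdot\frac{\om^4\tau}{4}
 \le9m^4\om^7\tau\le(m\om)^7\tau.
\]
The induction hypothesis gives $\tau\le(m\om)^{12\log(2\om/3)}$. Since $(3/2)^{12}>2^7$, we have $7+12\log(2\om/3)<12\log\om$, and the theorem follows.
\end{proof}

\section{Pollyanna classes}\label{sec:pollyanna}

The bound in Theorem~\ref{thm:main} equals $\om^{12\log\om+12\log m}$. The choice of a class therefore affects only a polynomial factor.

\begin{corollary}\label{cor:classes}
Let $\mathcal F$ be a class that is $4$-good or $\chi$-bounded. There is a constant $c$ such that every net-free induced subgraph $G$ of a member of $\mathcal F$ satisfies
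\[
 \chi(G)\le\om(G)^{12\log\om(G)+c}.
\]
\end{corollary}

\begin{proof}
In either case there is a constant $m$ with $\chi^{(4)}(G)\le m$ for all such $G$. Take $c=12\log m$.
\end{proof}

For example, the corollary applies to net-free graphs with no induced odd cycle of length at least five, by a theorem of Scott and Seymour~\cite{SS16}. It also applies to $(\mathrm{net},P_t)$-free graphs for each $t$, by a theorem of Gy\'arf\'as~\cite{Gyarfas}.

For Theorem~\ref{thm:poly} we use three known results. Bull-free graphs are $2$-strongly Pollyanna, bowtie-free graphs are $3$-strongly Pollyanna~\cite{CCDO}, and $P_5$-free graphs are polynomially $\chi$-bounded~\cite{Nguyen}. The step that adds an isolated vertex is the argument of~\cite[Section~3]{CCDO}; the step that adds a dominating vertex is where we need Theorem~\ref{thm:local}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The three results just quoted prove the theorem when no vertex is added. Suppose that it holds for $H$, and let $H'$ be obtained from $H$ by adding a dominating or an isolated vertex. Let $\mathcal F$ be a $4$-good class, with $\chi^{(4)}\le m$ on $\mathcal F$. There is a polynomial $f$, positive and nondecreasing on the positive integers, such that $\chi\le f(\om)$ for the $(\mathrm{net},H)$-free members of $\mathcal F$. Let $G\in\mathcal F$ be $(\mathrm{net},H')$-free, with clique number $\om$.

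If the new vertex is dominating, then every set $N(v)$ induces an $H$-free graph. Theorem~\ref{thm:local} gives $\chi(G)\le32m^4\om^3(f(\om)+1)$.

If the new vertex is isolated, then every set $V(G)\setminus N[v]$ induces an $H$-free graph. Each vertex outside a maximum clique $K$ has a nonneighbor in $K$, so $\chi(G)\le\om+\om f(\om)$.

Both bounds are polynomial in $\om$, and the theorem follows by induction on the number of added vertices.
\end{proof}

\section{Examples}\label{sec:examples}

Two standard constructions show what cannot be improved.
\begin{itemize}[leftmargin=2em]
\item The factor $m^{O(\log\om)}$ in Theorem~\ref{thm:main} is necessary. Hajebi~\cite{Hajebi} proved the corresponding statement for bull-free graphs and $\chi^{(2)}$. For every large $n$, Erd\H{o}s~\cite{Erdos} showed that there is an $n$-vertex triangle-free graph $H$ with no stable set of more than $n^{2/3}$ vertices. Let $G_0=K_1$. Obtain $G_r$ by replacing each vertex of $H$ with a copy of $G_{r-1}$, and making two copies complete to each other when the corresponding vertices are adjacent.

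The graph $G_r$ is net-free. Indeed, the net has a triangle, and each of its proper vertex subsets of size at least two has an outside vertex adjacent to some but not all of its members. Also $\om(G_r)=2^r$, and a stable set of $G_r$ has at most $n^{2r/3}$ of its $n^r$ vertices, so $\chi(G_r)\ge n^{r/3}$.

A connected induced subgraph of $G_r$ with clique number at most $k$ either lies in one copy of $G_{r-1}$, or meets every copy in a set with clique number at most $k-1$. Induction gives $\chi^{(k)}(G_r)\le n^{k-1}$. For $r\ge1$, the number $m=\chi^{(4)}(G_r)$ therefore satisfies $n^{1/3}\le m\le n^3$, and $\chi(G_r)\ge m^{(\log\om(G_r))/9}$.

\item The net cannot be replaced by $K_5$ with a pendant edge at each vertex. This follows from the constructions in~\cite{BDW,CCDO}. For every $k\ge5$, Bria\'nski, Davies and Walczak~\cite{BDW} construct a graph with $\om=5$, $\chi=k$ and $\chi^{(4)}\le20$. They start from an acyclic digraph with at most one directed path between any two vertices, and join two vertices when such a path exists and its length is not divisible by five.

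Five pairwise adjacent vertices $v_1,\ldots,v_5$ occur in some order along a directed path, say in this one. If a neighbor $x$ of $v_3$ is reachable from $v_3$, then its distances from $v_1$ and $v_2$ differ modulo five, so $x$ is adjacent to one of them. Otherwise $x$ is adjacent to $v_4$ or $v_5$, for the same reason. Thus these graphs do not contain $K_5$ with five pendant edges, although $\om$, $\chi^{(4)}$ and the chromatic numbers of their neighborhoods are all bounded.
\end{itemize}

We do not know whether $\chi^{(4)}$ can be replaced by $\chi^{(2)}$ in Theorem~\ref{thm:main}. Our proof loses a factor polynomial in $\om$ in each of its $O(\log\om)$ rounds. Reducing this loss to a function of $m$ alone would show that net-free graphs are $4$-strongly Pollyanna.

\end{document}
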